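\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mn}{\mathcal{M}_{0,n}}
\newcommand{\Mnbar}{\overline{\mathcal{M}}_{0,n}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\title{The Common Mirror of the Pfaffian and Grassmannian
Calabi--Yau Varieties, and its Integral Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
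R\o dland attached a family $M_\phi$ to the Pfaffian Calabi--Yau threefold
and a family $W_\phi$ to the Calabi--Yau section of $G(2,7)$. He found that
they have the same Picard--Fuchs operator, and conjectured that they are two
phases of one mirror. We prove that $M_\phi$ and $W_\phi$ are birational,
hence connected by flops. The birationality holds for $G(2,n)$ for every odd
$n\ge5$: both families compactify one pencil on $\Mn$. In all these
dimensions, a real period of the pencil is exactly the Gamma-class central
charge of the structure sheaf of the Grassmannian section. For $n=7$ we prove
mirror symmetry of periods over the integers at both large radius points. The
lattice $H_3(M_\phi,\Z)/\mathrm{torsion}$ is the numerical $K$-group of the
Grassmannian section at $\phi=0$, and that of the Pfaffian at $\phi=\infty$.
The three vanishing cycles correspond to $\cO$, $S^\vee$ and
$\Sym^2S^\vee(-1)$, and the monodromy group has finite index in
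$\mathrm{Sp}_4(\Z)$.
\end{abstract}

\section{The Pfaffian and Grassmannian Families}\label{s:fam}

Let $n=2k+1\ge5$, and read indices modulo $n$. The skew $n\times n$ matrices
of corank at least three form the Pfaffian variety. It is cut out by the
principal Pfaffians of size $n-1$, and has codimension $3$ and degree
$n(n^2-1)/24$. The dual projective space contains $G(2,n)$, with Pl\"ucker
coordinates $p_{ij}=\det(u_i,u_j)$, $u_i\in\C^2$. An $n$-dimensional space of
skew matrices gives a section of the Pfaffian variety in $\PP^{n-1}$, and its
annihilator gives a section of $G(2,n)$. We write $X$ and $Y$ for the general
sections. Any section of the expected dimension $n-4$ is arithmetically
Gorenstein with trivial dualizing sheaf, by the resolution of \cite{BE} in the
first case and by adjunction in the second.

The torus $\TT=(\C^*)^n/\C^*$ acts on both spaces, multiplying the $(i,j)$
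entry by $\tau_i\tau_j$. Fix $c\in\Z_n$, and let $H$ be the kernel of
\[
\rho:\TT\to\{\lambda\in(\C^*)^n:\textstyle\prod\lambda_i=1\},\qquad
\tau\mapsto\bigl(\tau_i\tau_{i+1}/(\tau_{i+c}\tau_{i+c+2})\bigr)_i .
\]
We assume that $H$ is finite, so that $\rho$ is an isogeny. For $c=0$ the group
$H$ is trivial. For $c=k$ and $3\nmid n$ it is cyclic of order $n$: on writing
$\tau_i=s_{2i}$, the equations say that $s_{j+1}/s_j$ has period three, so it
is a constant $n$-th root of unity.

\begin{defin}
Let $X_y\subset\PP^{n-1}$ be the Pfaffian locus of the skew matrix $N$ with
\[
N_{i,i+1}=x_i,\qquad N_{i+c,i+c+2}=yx_i,
\]
and with $N_{ij}=0$ unless $i-j\in\{\pm1,\pm2\}$. Let $Y_y\subset G(2,n)$ be
the dual section, given by $p_{i,i+1}+y\,p_{i+c,i+c+2}=0$ for all $i$. Put
$\phi=y^n$.
\end{defin}

For $n=7$ and $c=3$, these are the families of R\o dland \cite{R}. We use two
of his results \cite[Proposition~5]{R} when $n=7$.
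\begin{itemize}
\item[(R1)] For general $y$, the quotient $X_y/H$ has a projective crepant
resolution $M_\phi$, a Calabi--Yau threefold with $h^{1,1}=50$ and $h^{2,1}=1$.
\item[(R2)] At each root of $1-57\phi-289\phi^2+\phi^3$, the family $M_\phi$
acquires one double point.
\end{itemize}
He denotes by $W_\phi$ a minimal resolution of $Y_y/H$, and finds that
$M_\phi$ and $W_\phi$ have the same Picard--Fuchs operator
\cite[Proposition~9]{R}. He conjectures that their Yukawa couplings agree, that
they belong to one K\"ahler moduli space, and that they are mirror to both $X$
and $Y$ \cite[Conjecture~10]{R}. His curve counts depend on assumed values for
the scale of the coupling and for the constants in the two mirror maps.

The curve counts were proved for $Y$ in \cite{BCKS,Kim,BCK} and for $X$ by
Tj\o tta \cite{Tj}, and $X$ and $Y$ are derived equivalent \cite{BC,Ku}. The
enumerative results compare differential operators, and do not identify the
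integral cycles on the mirror. Hosono and Konishi \cite{HK} read the equality
of operators as an indication that $M_\phi$ and $W_\phi$ coincide, but we know
of no earlier geometric relation between them. Our main results are
Theorems~\ref{t:bir}, \ref{t:zero}, \ref{t:int} and~\ref{t:mon}. Each statement
is placed after the argument that proves it.

\section{The Pencil and its Canonical Form}\label{s:pencil}

Let $\Mn$ be the space of $n$ distinct points $z_i=[u_i]$ of $\PP^1$ modulo
$\mathrm{PGL}_2$, and put
\[
f=-\prod_i\frac{p_{i,i+1}}{p_{i,i+2}},\qquad U_\phi=f^{-1}(\phi)\subset\Mn .
\]
Take $z_n=\infty$, and use the homogeneous coordinates $t_i=z_{i+1}-z_i$,
$1\le i\le n-2$, with ratios $v_i=t_i/t_{i+1}$. Then
\begin{equation}\label{e:f}
f=\frac{t_1\cdots t_{n-2}}{(t_1+\dots+t_{n-2})\prod_{i=1}^{n-3}(t_i+t_{i+1})}.
\end{equation}
Let $\Delta$ be the cell $\{v_i>0\}$, and let $\omega=\bigwedge dv_i/v_i$. This
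is Brown's cellular form, the quotient of $\bigwedge dz_i/\prod(z_i-z_{i+1})$
by an invariant volume form on $\mathrm{PGL}_2$.\footnote{Ratios of two
cellular forms, such as $f$, are studied in \cite{Br2}. Laurent polynomial
mirrors for sections of $G(2,n)$ are constructed in \cite{BCKS,PS}. The ratios
$p_{i,i+2}/p_{i,i+1}$ are the summands of the superpotential of \cite{MR}.}

We need the following facts \cite{Br1}. The boundary of $\Mnbar$ has simple
normal crossings. Its components $D_B$, $2\le|B|\le k$, are the loci where the
points indexed by $B$ collide. Call $D_B$ a \emph{facet} if $B$ is a cyclic
interval. The form $\omega$ has simple poles along the facets and no other
poles. The closure of $\Delta$ is an associahedron, and the facets are the only
boundary components that it meets. Its vertices correspond to planar trivalent
trees with $n$ leaves, and $\omega$ has iterated residue $\pm1$ at each of
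them. The $v_i$ are local coordinates at one vertex.

Renumbering the points by $z'_i=z_{2i}$ gives a second cell $\tilde\Delta$ with
form $\tilde\omega=\pm f\omega$. Put $\tilde f=(-1)^{k+1}/f$ and
$\tilde\phi=(-1)^{k+1}/\phi$. On $\tilde\Delta$ we have
$\tilde f=\prod|z'_i-z'_{i+1}|/|z'_i-z'_{i+k}|$. Counting the factors that
vanish when an interval collides gives, along the respective facets,
\begin{equation}\label{e:ord}
\ord_{D_B}f=(|B|-1)-(|B|-2)=1,\qquad \ord_{D_B}\tilde f=|B|-1 .
\end{equation}
On $U_\phi$, define $\Omega=\omega/d\log f$ and
$\tilde\Omega=\tilde\omega/d\log\tilde f=\pm\phi\,\Omega$.

Resolve the indeterminacy of $f$ on $\Mnbar$, and let $E$ be a divisor along
which the pullback of $\omega$ has a pole. Then $E$ is a log canonical place of
the union of the facets, so its centre is a stratum of that union. No other
boundary component passes through the generic point of this stratum, so $f$ is
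regular and vanishes there. Thus all poles of $\omega$ lie over $\phi=0$, and
$\Omega$ is holomorphic on the general compactified fibre.

We next construct two cycles. Everything in the rest of this section applies
equally to the data with a tilde.

The function $1/f$ is a Laurent polynomial in the $v_i$ with positive
coefficients, and it is proper on $\Delta$ by \eqref{e:ord}. Its Hessian in the
coordinates $\log v_i$ is therefore positive definite. So $f$ has a single
critical point on $\Delta$, a nondegenerate maximum, which by cyclic symmetry
is the regular polygon. For positive $\phi$ below the maximum,
$L=U_\phi\cap\Delta$ is a sphere. Orient it so that $P(\phi)=\int_L\Omega$ is
positive.

Near $v=0$, the function $f$ is $v_1$ times a monomial in the other $v_i$ times
a unit. Fix a small $\epsilon$. For $\phi$ much smaller, the conditions
$f=\phi$, $|v_1|<\epsilon$ and $|v_i|=\epsilon$ ($i>1$) define a torus
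$\gamma\subset U_\phi$, which is a graph over the last $n-4$ coordinates. It
meets $L$ transversally in the one point where $v_i=\epsilon$ for all $i>1$.
Integrate $f\omega/(f-\phi)$ over $|v_1|=\dots=|v_{n-3}|=\epsilon$ and take the
residue in $v_1$. With a suitable orientation of $\gamma$, this gives
\begin{equation}\label{e:f0}
\int_\gamma\Omega=(2\pi i)^{n-4}f_0(\phi),\qquad
f_0(\phi)=\sum_{j\ge0}(\text{constant term of }f^{-j})\,\phi^j .
\end{equation}

Finally, for $\Re s>0$ put
\[
F(s)=\int_\Delta f^s|\omega|=\int_0^{\max f}\phi^sP(\phi)\frac{d\phi}{\phi}.
\]
Periods have regular singularities and quasi-unipotent monodromy. Near $0$,
therefore, $P$ is a convergent series in terms $\phi^a(-\log\phi)^j/j!$, with
$j$ bounded and with $a$ bounded below and of bounded denominator. Such a term
contributes $(s+a)^{-j-1}$ to the polar part of $F$.

\begin{prop}\label{p:pencil}
For general $\phi$, the form $\Omega$ extends holomorphically to a smooth
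compactification of $U_\phi$. The cycles $L$ and $\gamma$ satisfy
$L\cdot\gamma=\pm1$, and $f_0=1+O(\phi)$ has nonnegative coefficients. The
function $F$ is meromorphic on $\C$, and for small $\phi>0$ the period
$P(\phi)$ is the sum of the residues of $F(s)\phi^{-s}$. The same holds for
$\tilde L,\tilde\gamma,\tilde f_0,\tilde F,\tilde P$ near $\tilde\phi=0$.
\end{prop}

\section{The Two Quotients}

The locus in $G(2,n)$ where no $p_{ij}$ vanishes is a principal $\TT$-bundle
over $\Mn$. The group $\TT$ acts on the ratios $p_{i,i+1}/p_{i+c,i+c+2}$
through $\rho$, and their product is $-f$. So an orbit meets $Y_y$ exactly when
$f=y^n$, and then it does so in one $H$-orbit. Hence an open subset of $Y_y$ is
a principal $H$-bundle over $U_\phi$.

Now consider skew matrices whose nonzero entries are exactly those with
$i-j\in\{\pm1,\pm2\}$. As $n$ is odd, the map
$\tau\mapsto(\tau_i\tau_{i+2})_i$ from $(\C^*)^n$ to itself is surjective with
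kernel $\pm1$. So these matrices, up to scale, form a principal $\TT$-bundle
over $(\C^*)^n$, with a section $N(a)$ given by
\[
N_{i,i+2}=1,\qquad N_{i-1,i}=-a_i .
\]
The argument just given shows that $X_y\cap\{\prod x_i\ne0\}$, with its reduced
structure, is a principal $H$-bundle over
\begin{equation}\label{e:base}
\{a:\ \dim\ker N(a)\ge3,\ \ -1/\textstyle\prod a_i=\phi\}.
\end{equation}

The kernel of $N(a)$ consists of the $n$-periodic solutions
$(\xi_i)_{i\in\Z}$ of
\begin{equation}\label{e:four}
\xi_{i+2}-a_{i+1}\xi_{i+1}+a_i\xi_{i-1}-\xi_{i-2}=0 .
\end{equation}
The key observation is that this equation is a tensor square of
\begin{equation}\label{e:two}
w_{i+2}+w_{i-2}=a_iw_i\qquad(i\in\Z).
\end{equation}
Indeed, if $w$ solves \eqref{e:two} and $\xi_i=w_iw_{i+1}$, the left side of
\eqref{e:four} is
\[
w_{i+2}(w_{i+3}-a_{i+1}w_{i+1})+w_{i-1}(a_iw_i-w_{i-2})
=-w_{i+2}w_{i-1}+w_{i-1}w_{i+2}=0 .
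\]
Let $E$ be the plane of solutions of \eqref{e:two} supported on even integers,
and let $\Sigma$ be the shift by $n$. Then $\Sigma E$ is the plane of solutions
supported on odd integers, and $\mu=\Sigma^2|_E$ has determinant $1$. For
$w=e+\Sigma e'$, the sequence $\xi$ is bilinear in $e,e'\in E$. Its values
\[
\xi_0=w_0w_1,\quad \xi_1=w_2w_1,\quad \xi_2=w_2w_3,\quad
\xi_3=(a_2w_2-w_0)w_3
\]
are independent bilinear forms. So $E\otimes E$ is the whole solution space of
\eqref{e:four}, and $\Sigma$ acts on it by $e\otimes e'\mapsto\mu e'\otimes e$.

If $\mu=1$, the fixed space of $\Sigma$ is $\Sym^2E$, of dimension three.
Conversely, suppose that the fixed space has dimension at least three. Since
$\Sigma^2=\mu\otimes\mu$ is conjugation by $\mu$ on
$E\otimes E\cong\mathrm{End}(E)$, we get $\mu=\pm1$. For $\mu=-1$ the fixed
space is only $\bigwedge^2E$. Thus
\[
\dim\ker N(a)\ge3\iff\mu=1 .
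\]

The condition $\mu=1$ is the classical description of $\Mn$ by frieze patterns
\cite{MOST}. If it holds, put $u_0=(1,0)$, $u_1=(0,1)$ and
$u_{j+1}=a_{2j}u_j-u_{j-1}$. This sequence is $n$-periodic, with $p_{j,j+1}=1$
and $p_{j-1,j+1}=a_{2j}$. Conversely, as $n$ is odd, a point of $\Mn$ lifts to
vectors with all $p_{j,j+1}=1$, uniquely up to $\mathrm{SL}_2$. This identifies
$\Mn$ with an open subset of $\{\mu=1\}$, on which $f=-1/\prod a_i$. Hence
$U_\phi$ is open in \eqref{e:base}, and an open subset of $X_y$ is also a
principal $H$-bundle over $U_\phi$.

It remains to exclude other components. We first check the dimensions at $y=0$.
If at most two $x_i$ vanish, the remaining edges of the $n$-cycle contain a
matching of $n-1$ vertices, and the corresponding Pfaffian is a nonzero
monomial. So $\dim X_0\le n-4$. On $Y_0$, consecutive vectors $u_i$ are
dependent. As they span $\C^2$, some number $j\ge1$ of them vanish, and the
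others fall into at most $j$ runs of parallel vectors. This leaves at most
$(n-j)+j$ parameters before dividing by $\mathrm{GL}_2$, so $\dim Y_0\le n-4$.
By semicontinuity, $X_y$ and $Y_y$ have the expected dimension for general $y$.

Let $V$ be either scheme, so that $\omega_V\cong\cO_V$ and $H^0(\cO_V)=\C$. Let
$V'$ be a reduced irreducible component meeting the open subset found above,
and let $\pi:\hat V\to V'$ be a resolution. By Proposition~\ref{p:pencil},
$\Omega$ pulls back to a nonzero holomorphic form on $\hat V$. Its image under
the injective trace map $\pi_*\omega_{\hat V}\to\omega_V$ is a nonzero section
killed by the ideal of $V'$. Every nonzero section generates $\omega_V$, so
$V=V'$ and $\pi_*\omega_{\hat V}=\omega_V$. Grauert--Riemenschneider vanishing
and duality now give $R\pi_*\cO_{\hat V}=\cO_V$. Thus $V$ is normal with
rational Gorenstein, hence canonical, singularities. The generator of
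$\omega_V$ comes from $U_\phi$ and is $H$-invariant, so these properties pass
to $V/H$.

\begin{theorem}\label{t:bir}
Let $n\ge5$ be odd, let $H$ be finite, and let $y$ be general. Then $X_y/H$ and
$Y_y/H$ are irreducible varieties of dimension $n-4$ with canonical
singularities and trivial canonical sheaf. Both contain $U_\phi$ as a dense
open subset. In particular they are birational, and their birational class does
not depend on $c$.
\end{theorem}

Take $n=7$ and $c=3$, and let $W_\phi$ be any projective crepant
$\Q$-factorial terminalization of $Y_y/H$. Birational minimal threefolds are
connected by flops, which preserve smoothness and Hodge numbers \cite{Ko}. So
$W_\phi$ is smooth by (R1), and it agrees with $M_\phi$ outside finitely many
curves. Every $3$-cycle can be moved off these curves, so periods and
intersection numbers may be computed on the common open set.

\begin{cor}\label{c:flop}
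The variety $W_\phi$ is a smooth Calabi--Yau threefold with $h^{1,1}=50$ and
$h^{2,1}=1$, connected to $M_\phi$ by a sequence of flops. Their K\"ahler cones
are chambers of one movable cone. Their integral polarized variations of Hodge
structure on $H^3/\mathrm{torsion}$ are isomorphic, and their Yukawa couplings
are equal.
\end{cor}

\section{Mirror Symmetry}\label{s:ms}

We recall the form of mirror symmetry proposed by Hosono \cite{Ho} and Iritani
\cite{Ir}. The Gamma class of a manifold $V$ is
$\hat\Gamma_V=\prod\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern
roots of its tangent bundle. Write $h$ for the hyperplane class. Let $S$ be the
tautological subbundle on $G(2,n)$, and let $h_1,h_2$ be the Chern roots of
$S^\vee$, so that $h=h_1+h_2$. With $d=d_1+d_2$, the $I$-function of $Y$ at
$z=-1$ is \cite{BCK}
\[
I_Y=\sum_{d_1,d_2\ge0}I_{d_1d_2}\,\phi^{d-h},\qquad
I_{d_1d_2}=(-1)^d\,\frac{h_1-h_2-d_1+d_2}{h_1-h_2}\cdot
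\frac{\prod_{r=1}^d(h-r)^n}{\prod_{i=1}^2\prod_{r=1}^{d_i}(h_i-r)^n}.
\]

Now let $n=7$, and let $V$ be $Y$ or $X$. The invariants $(h^3,c_2h,c_3)$ are
$(42,84,-98)$ and $(14,56,-98)$ respectively \cite{HK}, and
$\hat\Gamma_V=1-\zeta(2)c_2-\zeta(3)c_3$. Let $\ell$ be the class of a line.
The Chern character identifies the numerical $K$-group $K(V)$ with the lattice
spanned by $1$, $e^h$, $\ell$ and $\pt$. The Euler form $\chi$ is unimodular on
it. In terms of the genus zero Gromov--Witten invariants $N_d$, put
\begin{gather*}
J_V(q)=q^{-h}\Bigl(1+\sum_{d>0}N_dq^d(d\ell+2\,\pt)\Bigr),\\
Z_V(E)=\int_VJ_V\,\hat\Gamma_V\sum_j(2\pi i)^j\mathrm{ch}_j(E).
\end{gather*}
The prediction is that the central charges $Z_V(E)$, $E\in K(V)$, are exactly
the normalized periods of the mirror over integral cycles.

With $D=\phi\,d/d\phi$, R\o dland's operator is
\begin{align*}
\cP={}&9D^4-3\phi(15+102D+272D^2+340D^3+173D^4)\\
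&-2\phi^2(1083+4773D+7597D^2+5032D^3+1129D^4)\\
&+2\phi^3(6+675D+2353D^2+2628D^3+843D^4)\\
&-\phi^4(26+174D+478D^2+608D^3+295D^4)+\phi^5(D+1)^4 .
\end{align*}
Apart from $0$ and $\infty$, it has an apparent singularity at $3$, and
singularities with exponents $0,1,1,2$ at the three points in (R2). Let
$\tilde\cP$ be the operator in $\tilde\phi=1/\phi$ whose solutions are $\phi$
times those of $\cP$. Let $I_0$ and $\tilde I_0$ be the holomorphic solutions
with constant term $1$. We use the following known results.
\begin{itemize}
\item[(G1)] The components of $I_Y$ span the solutions of $\cP$, and
$I_Y=I_0J_Y(q)$ for a series $q=\phi+O(\phi^2)$ \cite{BCKS,Kim,BCK}.
\item[(G2)] The components of $\tilde I_0J_X(\tilde q)$ span the solutions of
$\tilde\cP$, for a series $\tilde q=\tilde\phi+O(\tilde\phi^2)$
\cite[Theorem~1]{Tj}.
\end{itemize}

\section{The Pencil Near $\phi=0$}\label{s:zero}

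Let $n$ be arbitrary again. We evaluate $F(s)$ by integrating out the $t_i$ one
at a time. Let $s=2\sigma>0$, and for $\Re a>0$ put
\[
G_j(a)=\int_{\R_{>0}^j}t_1^\sigma t_j^a\,e^{-t_1-\dots-t_j}
\prod_{i<j}\frac{(t_it_{i+1})^\sigma}{(t_i+t_{i+1})^{2\sigma}}
\prod_{i\le j}\frac{dt_i}{t_i}.
\]
By \eqref{e:f}, integrating over the common scale of the $t_i$ gives
$G_{n-2}(\sigma)=\Gamma(s)F(s)$. Put $d\nu=dx/(2\pi|\Gamma(2ix)|^2)$. We claim
that
\begin{equation}\label{e:G}
G_j(a)=\frac1{\Gamma(a+\sigma)\Gamma(s)^j}\int_0^\infty
\Gamma(a+ix)\Gamma(a-ix)\,|\Gamma(\sigma+ix)|^{2j+2}\,d\nu .
\end{equation}
We have $G_1(a)=\Gamma(a+\sigma)$. So the case $j=1$ follows from the
continuous dual Hahn integral \cite[\S9.3]{KLS},
\[
\int_0^\infty\prod_{r=1}^3\Gamma(a_r+ix)\Gamma(a_r-ix)\,d\nu
=\Gamma(a_1+a_2)\Gamma(a_1+a_3)\Gamma(a_2+a_3).
\]
For the inductive step, Mellin inversion of the beta integral gives
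\[
\frac{(tt')^\sigma}{(t+t')^{2\sigma}}=\frac1{2\pi i}\int
\frac{\Gamma(\sigma+b)\Gamma(\sigma-b)}{\Gamma(s)}\,(t/t')^b\,db
\]
along a vertical line with $0<\Re b<\min(\sigma,\Re a)$. Hence
\[
G_{j+1}(a)=\frac1{2\pi i}\int\frac{\Gamma(\sigma+b)\Gamma(\sigma-b)}{\Gamma(s)}
\,\Gamma(a-b)\,G_j(b)\,db .
\]
Insert \eqref{e:G}. The double integral converges absolutely by Stirling's
formula, and $\Gamma(\sigma+b)$ cancels. Barnes' first lemma,
\begin{multline*}
\frac1{2\pi i}\int\Gamma(b+ix)\Gamma(b-ix)\Gamma(\sigma-b)\Gamma(a-b)\,db\\
=\frac{|\Gamma(\sigma+ix)|^2\,\Gamma(a+ix)\Gamma(a-ix)}{\Gamma(a+\sigma)},
\end{multline*}
then gives \eqref{e:G} for $j+1$.

The case $j=n-2$, $a=\sigma$ reads\footnote{The function $\Phi$ is, up to a
trigonometric factor, the integrand of the hemisphere partition function in
\cite{HR,EHKR}. The idea that the positive real cycle should carry the Gamma
class comes from the toric case \cite{Ir,AGIS}.}
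\[
F(s)=\frac1{4\pi i}\int_{\Re a=\sigma}\Phi(a,s-a)\,da,\qquad
\Phi(a,b)=\frac{\Gamma(a)^n\Gamma(b)^n}{\Gamma(a+b)^n\Gamma(a-b)\Gamma(b-a)}.
\]
The integrand decays exponentially, so we may move the contour to
$\Re a=-r-\frac12$, for any integer $r\ge0$. The new integral is holomorphic for
$\Re s>-r-\frac12$. In that half-plane $F$ therefore has the same polar parts
as $\frac12\sum_{j=0}^r\Res_{a=-j}\Phi(a,s-a)$. The only poles of $\Phi$ occur
where $a$ or $b$ is a nonpositive integer. Proposition~\ref{p:pencil} now gives
\begin{equation}\label{e:res}
P(\phi)=\frac12\sum_{d_1,d_2\ge0}\ \Res_{h_2=0}\ \Res_{h_1=0}\
\Phi(h_1-d_1,h_2-d_2)\,\phi^{d-h}.
\end{equation}
The functional equation of $\Gamma$ gives
$\Phi(h_1-d_1,h_2-d_2)=I_{d_1d_2}\Phi(h_1,h_2)$, and
\[
\Phi(h_1,h_2)=-\frac{(h_1-h_2)^2\,h^n}{h_1^nh_2^n}\cdot
\frac{\Gamma(1+h_1)^n\Gamma(1+h_2)^n}
{\Gamma(1+h)^n\Gamma(1+h_1-h_2)\Gamma(1+h_2-h_1)}.
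\]
The last fraction is $\hat\Gamma_Y$, because
$TY=nS^\vee-S^\vee\otimes S-n\cO(1)$ in $K$-theory. The class of $Y$ is $h^n$,
and the integral over $G(2,n)$ of a symmetric series $\alpha$ is the residue of
$-\frac12(h_1-h_2)^2\alpha/(h_1h_2)^n$. So \eqref{e:res} is an integral
over~$Y$.

\begin{theorem}\label{t:zero}
For every odd $n\ge5$ and all small $\phi>0$,
\[
\int_L\Omega=\int_Y\hat\Gamma_Y\,I_Y(\phi).
\]
\end{theorem}

For $n=7$, transporting $L$ around $0$ gives cycles in $U_\phi$ whose periods
span the solutions of $\cP$, by (G1). Since $b_3(M_\phi)=4$, integration of
$\Omega$ identifies $H_3(M_\phi,\C)$ with this solution space. In particular
$f_0=I_0$ and $\tilde f_0=\tilde I_0$, and $P=f_0Z_Y(\cO_Y)$.

\section{The Pencil Near $\phi=\infty$}

Use a partition of unity on the closure of $\tilde\Delta$, together with
\eqref{e:ord}. This shows that $s^{n-3}\tilde F(s)$ tends, as $s\to0$, to a sum
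over planar trivalent trees with $n$ leaves. The weight of a tree is
$\prod1/(|B|-1)$, where $B$ runs over the smaller sets of leaves cut off by the
internal edges.

As $n$ is odd, each tree has a unique node whose three branches have at most
$k$ leaves each. The weight is the product of the weights of these branches. A
branch is a planar rooted binary tree, and its weight is the product over its
nodes of $1/j$, where $j$ counts the nodes of the subtree rooted there. The
total weight $b_j$ of all branches with $j$ nodes satisfies $b_0=1$ and
$b_j=\frac1j\sum_{i<j}b_ib_{j-1-i}$, so $b_j=1$. The limit is thus the number
of ways to cut $\Z_n$ into three arcs of length at most $k$. This is
\[
\frac n3\binom{k+1}2=\frac{n(n^2-1)}{24}=\deg X .
\]

For $n=7$ we need the whole polar part. The computation in the appendix gives
\begin{equation}\label{e:polar}
\tilde F(s)=\frac{14}{s^4}-\frac{56\,\zeta(2)}{s^2}+\frac{98\,\zeta(3)}{s}+O(1).
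\end{equation}
By Proposition~\ref{p:pencil}, this says that
$\tilde P=\int_X\hat\Gamma_X\tilde\phi^{-h}+o(1)$. Both $\tilde P$ and
$\tilde f_0Z_X(\cO_X)$ solve $\tilde\cP$, and by (G2) a solution tending to
zero at $\tilde\phi=0$ vanishes. So they are equal.

\begin{prop}\label{p:inf}
For every odd $n\ge5$,
\[
\int_{\tilde L}\tilde\Omega\sim\deg X\cdot\frac{(-\log\tilde\phi)^{n-4}}{(n-4)!}
\qquad(\tilde\phi\to0).
\]
So the monodromy at infinity has a unipotent block of the maximal size $n-3$.
For $n=7$ we have exactly
$\int_{\tilde L}\tilde\Omega=\tilde f_0Z_X(\cO_X)$.
\end{prop}

\section{The Integral Lattice}

From now on $n=7$. Let $\Lambda=H_3(M_\phi,\Z)/\mathrm{torsion}$, with its
unimodular intersection form $Q$. We regard $\Lambda$ as a lattice of solutions
of $\cP$.

A birational morphism of smooth projective threefolds is surjective on integral
$H_3$. So all smooth projective models of $U_\phi$ have the same lattice of
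periods of $\Omega$. Using a model defined over $\C(\phi)$, we see that
$\Lambda$ is stable under continuation along loops in $\phi$, and not only in
$y$. The form $Q$ is invariant, because $\Lambda_\Q$ is spanned by cycles in
$U_\phi$.

We treat both ends at once, and omit the tildes when $V=X$. Put $\delta=h^3$.
The map $E\mapsto f_0Z_V(E)$ identifies $K(V)_\C$ with $\Lambda_\C$. By
Theorem~\ref{t:zero}, Proposition~\ref{p:inf} and \eqref{e:f0}, it sends $\cO$
to $L$ and $\pt$ to $\gamma$. The local monodromy becomes $T=\otimes\cO(-1)$.
In particular $K(V)_\Q=\Lambda_\Q$.

We first compare $Q$ with $\chi$, in the basis $e_j=(-h)^j$, $0\le j\le3$. A
$T$-invariant skew form is determined by $\alpha=Q(e_0,e_3)=-Q(e_1,e_2)$ and
$\beta=Q(e_0,e_1)$, and its other entries above the diagonal vanish. From
$L\cdot\gamma=\pm1$ we get $\alpha=\pm\delta$. Let $\Pi_j$ be the period of
$e_j$, let a prime denote the derivative in $\lambda=-\log\phi$, and put
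$W_{ij}=\Pi_i\Pi_j'-\Pi_j\Pi_i'$. Griffiths transversality,
$\int\Omega\wedge\Omega'=0$, becomes
\[
\beta W_{23}+\alpha(W_{12}-W_{03})=0 .
\]
Up to exponentially small terms, $\Pi_j$ is $(-2\pi i)^j$ times the $j$-th
derivative of $\delta\lambda^3/6-\zeta(2)(c_2h)\lambda-\zeta(3)c_3$. Hence
\[
W_{23}\to-(-2\pi i)^5\delta^2,\qquad
W_{12}-W_{03}\to-2(-2\pi i)^3\zeta(2)(c_2h)\,\delta,
\]
and $\beta/\alpha=c_2h/(12\delta)$. Riemann--Roch gives $\chi(e_0,e_3)=-\delta$
and $\chi(e_0,e_1)=-c_2h/12$. Therefore $Q=\pm\chi$.

Both $\Lambda$ and $K(V)$ contain the unimodular sublattice spanned by $\cO$
and $\pt$. It suffices to compare the orthogonal complements $\Lambda'$ and
$K'$ of this sublattice. Write their elements as $(a,b)$, where
$\mathrm{ch}_1=ah$ and $\mathrm{ch}_2=b\ell$. The form is then $ba'-ab'$. The
lattice $K'$ is spanned by $(0,1)$ and by the projection $(1,-\delta/2)$ of
$\cO-T\cO$, and the latter lies in $\Lambda'$. So the first coordinates of the
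elements of $\Lambda'$ form a group $\frac1g\Z$, with $g$ a positive integer.
By unimodularity, the elements with first coordinate zero form $(0,g\Z)$.

Now $1-T$, followed by projection, preserves $\Lambda'$ and sends $(a,b)$ to
$(0,\delta a)$. Hence $g^2$ divides $\delta$. Both $42$ and $14$ are
squarefree, so $g=1$ and $\Lambda'=K'$.

\begin{theorem}\label{t:int}
There are isomorphisms of lattices
\[
K(Y)\cong H_3(M_\phi,\Z)/\mathrm{torsion}\ \ (\phi\text{ near }0),\qquad
K(X)\cong H_3(M_\phi,\Z)/\mathrm{torsion}\ \ (\phi\text{ near }\infty),
\]
taking the Euler form to the intersection form up to sign. The cycle
corresponding to $E$ has period $Z_Y(E)$ for the form $\Omega/f_0$ in the first
case, and period $Z_X(E)$ for $\tilde\Omega/\tilde f_0$ in the second. The
structure sheaves correspond to the spheres $L$ and $\tilde L$, and points to
the tori $\gamma$ and $\tilde\gamma$. The same holds for $W_\phi$.
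\end{theorem}

This determines the constants left open in \cite{R}. The ratio of the integral
periods of $-\ell$ and $\pt$ is $t=\frac1{2\pi i}\log q$, so $q$ and $\tilde q$
are the canonical coordinates, with no rescaling. The ratio of the periods of
$\cO$ and $\pt$ has leading term $-\delta t^3/6$, so the normalized Yukawa
coupling tends to $\delta$, up to the sign convention for $Q$. In the notation
of \cite[Propositions~6 and~7]{R}, we have $c_2=\tilde c_2=1$ and $m=7$.

\section{The Monodromy Group}

Label the points in (R2) as $\phi_2<0<\phi_1<\phi_3$. The configurations
$z_j=\zeta^j$, with $\zeta$ a primitive seventh root of unity, give three
Galois conjugate points of $\mathcal M_{0,7}$. One is the maximum of $f$ on
$\Delta$, with value $(2\cos\frac\pi7)^{-7}=\phi_1$. So all three are
nondegenerate critical points of $f$, and they are the double points in (R2).
The point over $\phi_3$ is the maximum of $\tilde f$ on $\tilde\Delta$.

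Identify all solution spaces through the upper half-plane, and write
$\Lambda=K(Y)$. By the Picard--Lefschetz formula, the counterclockwise
monodromy at $\phi_j$ is
\[
R_j:x\mapsto x+\varepsilon\chi(\nu_j,x)\nu_j,
\]
where $\nu_j\in\Lambda$ and the sign $\varepsilon$ does not depend on $j$. Here
$\nu_1=L=\cO_Y$ and $\nu_3=\tilde L$.

To find the sign, apply $R_1$ to $\pt$. As the exponents at $\phi_1$ are
nonnegative, $f_0-\varepsilon(2\pi)^{-4}P\log(\phi_1-\phi)$ is holomorphic
there. By the Morse lemma, $P$ has a simple zero at $\phi_1$ with negative
derivative. So $f_0'\to\varepsilon\cdot\infty$ as $\phi\uparrow\phi_1$. The
coefficients of $f_0$ are nonnegative, so $\varepsilon=1$. The same argument at
the other end shows that the Euler forms of $X$ and $Y$ agree on $\Lambda$,
including the sign.

For an isometry $A$ and the transvection $R_\nu:x\mapsto x+\chi(\nu,x)\nu$, the
determinant formula for a rank one perturbation gives
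\begin{equation}\label{e:det}
\det(1-tAR_\nu)=\det(1-tA)\Bigl(1-\sum_{j\ge1}\chi(\nu,A^j\nu)\,t^j\Bigr).
\end{equation}
Let $T$ and $\tilde T$ be the monodromies at $0$ and $\infty$, so that
$\tilde TR_3R_1TR_2=1$. Put $A=R_1T$ and $C=AR_2=(\tilde TR_3)^{-1}$. Formula
\eqref{e:det} and the Hilbert polynomials $7j^3+7j$ of $Y$ and $(7j^3+14j)/3$
of $X$ give
\[
\det(1-tA)=1+10t+20t^2+10t^3+t^4,\qquad
\det(1-tC)=1+3t+6t^2+3t^3+t^4 .
\]
Also $\det(1-tCR_3)=(1-t)^4$. Using \eqref{e:det} twice more, we find
\begin{equation}\label{e:num}
\begin{aligned}
\chi(\nu_2,A\nu_2)&=7,&\quad \chi(\nu_2,A^2\nu_2)&=-56,\\
\chi(\nu_3,C\nu_3)&=7,&\quad \chi(\nu_3,C^2\nu_3)&=-21 .
\end{aligned}
\end{equation}

These numbers and the real structure determine $\nu_2$ and $\nu_3$. The
argument is a variant of Levelt's rigidity argument for hypergeometric groups.
Let $B$ be $A$ or $C$. At $t=1+x$ the two characteristic polynomials become
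\[
x^4+14x^3+56x^2+84x+42,\qquad x^4+7x^3+21x^2+28x+14 .
\]
Both are Eisenstein at $7$. So $\Q[B]$ is a quartic field totally ramified at
$7$, and it does not contain $\sqrt{-1}$. Let $u\mapsto\bar u$ be its
involution $B\mapsto B^{-1}$.

Suppose that $\iota$ is an antilinear involution of $\Lambda_\C$ with
$\iota B\iota=B^{-1}$. Let $\eta,\nu\in\Lambda$ be nonzero, with
$\iota\eta=\eta$, $\iota\nu\in\C\nu$, and
$\chi(\eta,B^j\eta)=\chi(\nu,B^j\nu)$ for $j=1,2$. Write $\nu=u\eta$ with
$u\in\Q[B]$. The equalities extend to $|j|\le2$ by skew-symmetry, so
$\chi(\eta,(u\bar u-1)b\,\eta)=0$ for all $b\in\Q[B]$. Nondegeneracy forces
$u\bar u=1$. Moreover $\iota\nu=\bar u\eta$ is a rational multiple of $\nu$, so
$\bar u=\pm u$. Thus $u^2=\pm1$, and $u=\pm1$.

\begin{lemma}\label{l:rigid}
Under the assumptions of the preceding paragraph, $\nu=\pm\eta$.
\end{lemma}

Write $(r,a,b,e)$ for the Chern character $r+ah+b\ell+e\,\pt$ on $Y$. Then
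\begin{align*}
\chi\bigl((r,a,b,e),(r',a',b',e')\bigr)&=re'-er'-ab'+ba'+7(ra'-ar'),\\
T(r,a,b,e)&=(r,\ a-r,\ b-42a+21r,\ e-b+21a-7r).
\end{align*}
Since $c_2(S^\vee)h=\deg G(2,6)=14$, we have
\[
\eta_2:=S^\vee=(2,1,7,0),\qquad \eta_3:=\Sym^2S^\vee(-1)=(3,0,-14,0).
\]

Let $\iota$ be complex conjugation of solutions on the interval $(\phi_2,0)$.
It inverts the monodromy of any circle that is based on this interval and
symmetric about the real axis. So it inverts $A$ and $R_2$, and preserves the
line $\C\nu_2$. On this interval $\log\phi=\log|\phi|+\pi i$, so the definition
of $Z_Y$ gives $\iota E=E^\vee(1)$. Hence $\iota\eta_2=\eta_2$. We compute
\[
A\eta_2=(-5,-1,7,0),\qquad A^2\eta_2=(30,4,-56,7),
\]
and $\chi(\eta_2,\cdot)$ takes the values $7$ and $-56$ on these. By
\eqref{e:num} and Lemma~\ref{l:rigid}, $\nu_2=\pm\eta_2$.

Now let $\iota$ be conjugation on $(\phi_1,\phi_3)$. It inverts $C$ and $R_3$.
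The period of $\eta_3$ is real on $(0,\phi_1)$, since $\eta_3$ is self-dual. It
is holomorphic at $\phi_1$, since $\chi(\cO,\eta_3)=0$. Hence
$\iota\eta_3=\eta_3$. As $R_2$ is now known, we can compute
\[
C\eta_3=(10,4,0,-7),\qquad C^2\eta_3=(-25,-6,42,7),
\]
and $\chi(\eta_3,\cdot)$ takes the values $7$ and $-21$ on these. So
$\nu_3=\pm\eta_3$.

Let $\mathcal G$ be the identity component of the Zariski closure of the
monodromy group. It contains the unipotent elements $T$ and $R_1$. A nonzero
$\mathcal G$-invariant subspace contains the $T$-fixed vector $\pt$, hence
$\cO$, hence everything. The connected irreducible subgroups of
$\mathrm{Sp}_4$ are $\mathrm{Sp}_4$ and $\Sym^3\mathrm{SL}_2$, and the latter
contains no transvection. So the monodromy group is Zariski dense.

We apply the criterion of Singh and Venkataramana \cite[Theorem~1.2]{SV}. It
says that a Zariski dense subgroup of $\mathrm{Sp}_4(\Z)$ has finite index if
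it contains three transvections with the following properties. Their directions
span a three-dimensional space $W$ on which the form is nonzero, and the group
that they generate on $W$ contains a nontrivial element of the unipotent
radical of $\mathrm{Sp}(W)$. Take $W=\langle\cO,\eta_2,\eta_3\rangle$. We have
$\chi(\cO,\eta_2)=\chi(\eta_3,\eta_2)=7$ and $\chi(\cO,\eta_3)=0$, so the
radical of $W$ is spanned by $\eta_3-\cO$. The element $R_3R_1^{-1}$ fixes
$\cO$ and $\eta_3$, and adds $7(\eta_3-\cO)$ to $\eta_2$. So the criterion
applies.

\begin{theorem}\label{t:mon}
The monodromy of $M_\phi$ and $W_\phi$ acts on $K(Y)$ by $T=\otimes\cO(-1)$ at
$0$. At $\phi_1,\phi_2,\phi_3$ it acts by the transvections $R_1,R_2,R_3$ in
\[
\cO_Y,\qquad S^\vee,\qquad \Sym^2S^\vee(-1).
\]
Continuation through the upper half-plane is, up to one overall sign, the
isometry $K(X)\to K(Y)$ that sends $\cO_X(j)$ to
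$(R_3R_1TR_2)^j\,\Sym^2S^\vee(-1)$. The monodromy group has finite index in
$\mathrm{Sp}_4(\Z)$.
\end{theorem}

\section{Comments on the Results}

Corollary~\ref{c:flop} proves the part of R\o dland's conjecture that places
$M_\phi$ and $W_\phi$ in one K\"ahler moduli space. Theorem~\ref{t:int} proves,
over the integers, that their common B-model is the genus zero A-model of $Y$
at one end and of $X$ at the other. The bundles in Theorem~\ref{t:mon} are, up
to twist, those predicted by Eager, Hori, Knapp and Romo \cite{EHKR}. Donovan
\cite{Do} constructed an action of the fundamental group on $D^b(Y)$ from their
spherical twists. Monodromy matrices of operators of this type have been
computed numerically in \cite{ES}.

The conjecture can also be read in the opposite direction, as comparing the
Gromov--Witten theory of $M_\phi$, in $50$ parameters, with the periods of $X$
and $Y$. We do not prove this, nor homological mirror symmetry. For $n\ge9$ we
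have found only the leading term of the real period at infinity.

\appendix

\section{Expanding the Mellin Transform at Infinity}

We prove \eqref{e:polar}. In the coordinates $t_i$ of the second numbering,
with $t_{123}=t_1+t_2+t_3$ and so on,
\[
\tilde f=\frac{t_1t_2t_3t_4t_5}{t_{123}\,t_{234}\,t_{345}\,t_{1234}\,t_{2345}}.
\]
Normalize $t_{234}=1$, and let $s>0$. The integral over $t_1$ is
\[
\int_0^\infty\frac{t_1^{s-1}\,dt_1}{(t_1+1-t_4)^s(t_1+1)^s}
=\frac{\Gamma(s)^2}{\Gamma(2s)}\sum_{j\ge0}\frac{(s)_j^2}{j!\,(2s)_j}\,t_4^j,
\]
where $(s)_j$ is the rising factorial. The integral over $t_5$ is the same
series in $t_2$. Dirichlet's integral over the remaining triangle gives
\[
\tilde F(s)=\frac{\Gamma(s)^7}{\Gamma(2s)^2\Gamma(3s)}\sum_{j,l\ge0}A_{jl},\qquad
A_{jl}=\frac{(s)_j^3\,(s)_l^3}{j!\,l!\,(2s)_j(2s)_l(3s)_{j+l}}.
\]
We expand this sum modulo $o(s^3)$ as $s\downarrow0$.

For $j,l\ge1$ we have $A_{jl}/s^3\to\mathrm B(j,l)/(12jl)$, where $\mathrm B$
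is the beta function. Since $\mathrm B(j,l)\le1/(jl)$ and
$\prod_{r<j}(1+s/r)\le(ej)^s$, these terms are dominated by a constant times
$(jl)^{-3/2}$ for small $s$. Their total is therefore
\[
\frac{s^3}{12}\int_0^1\frac{\log t\,\log(1-t)}{t(1-t)}\,dt+o(s^3)
=\frac{\zeta(3)}6s^3+o(s^3).
\]

For $j\ge1$ write $A_{j0}=g_jr_j$, where
\[
g_j=\frac{(s)_j^2}{j!\,(4s)_j},\qquad
r_j=\frac{(s)_j(4s)_j}{(2s)_j(3s)_j}
=\frac23\prod_{i=1}^{j-1}\Bigl(1-\frac{2s^2}{(i+2s)(i+3s)}\Bigr).
\]
The limit of $r_j$ is $r_\infty=\Gamma(2s)\Gamma(3s)/(\Gamma(s)\Gamma(4s))$.
Gauss' formula gives $1+\sum_{j\ge1}g_j=\Gamma(4s)\Gamma(2s)/\Gamma(3s)^2$.
Further, $g_j/s\to1/(4j)$ and $(r_j-r_\infty)/s^2\to\frac43\sum_{i\ge j}i^{-2}$,
and both quotients are $O(1/j)$ uniformly for small $s$. Euler's identity
$\sum_{i\ge j\ge1}i^{-2}j^{-1}=2\zeta(3)$ then gives
\[
\sum_{j\ge1}A_{j0}=\frac{\Gamma(2s)^2}{\Gamma(s)\Gamma(3s)}-r_\infty
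+\frac23\zeta(3)s^3+o(s^3).
\]
The Taylor series of $\log\Gamma(1+s)$ gives, modulo $s^4$ inside the brackets,
\begin{align*}
\frac{\Gamma(2s)^2}{\Gamma(s)\Gamma(3s)}&=\tfrac34\bigl(1-\zeta(2)s^2+4\zeta(3)s^3\bigr),\\
r_\infty&=\tfrac23\bigl(1-2\zeta(2)s^2+10\zeta(3)s^3\bigr),\\
\frac{\Gamma(s)^7}{\Gamma(2s)^2\Gamma(3s)}&=12s^{-4}\bigl(1-5\zeta(2)s^2+12\zeta(3)s^3\bigr).
\end{align*}
Hence $\sum_{j\ge1}A_{j0}=\frac1{12}+\frac7{12}\zeta(2)s^2-3\zeta(3)s^3+o(s^3)$.
Since $A_{00}=1$ and $A_{0j}=A_{j0}$, the full sum is
$\frac76\bigl(1+\zeta(2)s^2-5\zeta(3)s^3\bigr)+o(s^3)$. Therefore
\[
\tilde F(s)=14s^{-4}\bigl(1-4\zeta(2)s^2+7\zeta(3)s^3+o(s^3)\bigr).
\]
As $\tilde F$ is meromorphic, this is \eqref{e:polar}.

\raggedright
\end{document}
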